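\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[width=5.8in,height=8.5in,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Om}{\mathsf{\Omega}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\dce}{\delta_{\mathsf{CE}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Hochschild cohomology by symmetrization]{Hochschild cohomology of
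Lie--Rinehart algebras by symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kosmeijer and Posthuma identifying the
Hochschild cohomology of the enveloping algebra of a projective Lie--Rinehart
algebra over a smooth base with the Poisson cohomology of its symmetric algebra.
The Hochschild complex of the base is replaced by a differential graded algebra
on which the Lie--Rinehart algebra acts strictly. The comparison map then only
has to be written down on the adjoint representation, and is extended by
symmetrizing products. The rank may be infinite, and the resulting isomorphism
is independent of all choices.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Lie--Rinehart algebra $(L,R)$ consists of a commutative algebra $R$ and a Lie
algebra $L$ which, like the vector fields on a variety, is an $R$-module and acts
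on $R$ by derivations. Its universal enveloping algebra $\U(L,R)$, introduced in
\cite{Ri}, generalizes both the enveloping algebra of a Lie algebra and the ring
of differential operators on a smooth affine variety. When $L$ is projective,
$\U(L,R)$ is a filtered quantization of the Poisson algebra $\Sym_R(L)$, and one
can ask whether quantization changes the cohomology. Kosmeijer and Posthuma
\cite[Theorem 1]{KP} showed that it does not:

\begin{Theorem}\label{main}
Let $(L,R)$ be a Lie--Rinehart algebra over a field of characteristic zero, where
$R$ is smooth and $L$ is a projective $R$-module of any rank. Then there are
natural isomorphisms
\[
HH^\bullet(\U(L,R),\U(L,R))\cong H^\bullet_{\rm Pois}(\Sym_R(L))
\cong H^\bullet(L,\Sym(\ad(L))).
\]
\end{Theorem}

Here $\ad(L)$ is the adjoint representation up to homotopy of \cite{AC}. The first
isomorphism involves no choice, and so commutes with isomorphisms of Lie--Rinehart
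algebras. The second is an isomorphism of complexes, and involves only the
connection with which $\ad(L)$ is defined.

As recounted in \cite{KP}, the result for smooth Lie algebroids was obtained by
Blom \cite{Bl} from Kontsevich's formality theorem, and the algebraic comparison
with $\Sym(\ad(L))$ was conjectured by Bouaziz. The proof in \cite{KP} follows
Kordon and Lambre \cite{KL} in taking cohomology first over $R$ and then over $L$.
The obstacle is that $C^\bullet(R,\U(L,R))$ is an $(L,R)$-module only up to
homotopy. It is overcome there with quasi-modules, nonlinear cochains, a
recursively defined Poincar\'e--Birkhoff--Witt (PBW) map, an infinite sequence of
higher homotopies correcting that map, and an auxiliary complex which is needed
because the corrected map does not preserve nonlinear cochains.

The purpose of this paper is to give a proof that needs none of these. We keep the
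two-step strategy, but write $\U=\U(L,R)$ and replace $C^\bullet(R,\U)$ by the
quasi-isomorphic complex
\[
\cH:=C^\bullet\big(\U,\End_R(\U)^{\rm op}\big).
\]
This is a strict $(L,R)$-module. It is also a differential graded algebra in which
$R$ is \emph{central}. Consequently, a chain map from cochains with values in
$\ad(L)$ to cochains with values in $\cH$ extends to all symmetric powers by
symmetrizing products, and the extension is automatically a chain map. The one map
that has to be constructed is given by a single formula, \eqref{phi} below. We
obtain morphisms of complexes
\begin{equation}\label{zigzag}
C^\bullet(\U,\U)\xrightarrow{\ \mu_*\ }\Om^\bullet(L;\cH)
\xleftarrow{\ \Phi\ }\X^\bullet(\Sym_R(L)),
\end{equation}
from the Hochschild and Poisson complexes to the Chevalley--Eilenberg complex of
$\cH$. The first is a quasi-isomorphism because $\U$ is a free module over itself.
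The second is one because its leading term is the Hochschild--Kostant--Rosenberg
(HKR) map. Beyond standard homological algebra, we use only the classical theorems
of \cite{Ri} and \cite{HKR} stated in Section~\ref{sec-pr}.

Several ideas are borrowed. Comparing Hochschild complexes through the
endomorphisms of a bimodule is a method of Keller \cite{Ke}, applied to Lie
algebras by Liao and Sti\'enon \cite{LS}. Formula \eqref{phi} is a kind of Atiyah
cocycle, and the use of its symmetrized powers is modelled on the description of
the HKR decomposition by the Atiyah class in \cite{Ca,Ma,BF}. The second
isomorphism in Theorem~\ref{main} is obtained from a connection as in \cite{KP}
and \cite{AC}; we include the proof. We do not treat the results of \cite{KP} on
Hochschild and cyclic homology, and we make no claim about products. For the
multiplicative theory of polydifferential operators on dg manifolds, see
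\cite{LSX}.

The paper is organized as follows. Section~\ref{sec-pr} fixes notation and proves
the second isomorphism. In Section~\ref{sec-H} we introduce $\cH$, and in
Section~\ref{sec-sym} the map $\Phi$. The proof of Theorem~\ref{main} is completed
in Section~\ref{sec-hc}, and Section~\ref{sec-ex} gives two examples.

\section{Preliminaries}\label{sec-pr}

\subsection{Lie--Rinehart algebras}
Throughout, $\K$ is a field of characteristic zero and $(L,R)$ is as in
Theorem~\ref{main}. Smooth algebras are understood to be essentially of finite
type over $\K$. Thus $\Omega^1_R$ is finitely generated and projective, with dual
$T:=\Der(R)$. The anchor $\rho:L\to T$ is an $R$-linear morphism of Lie algebras.
Writing $X(r)$ for $\rho(X)(r)$, we have $[X,rY]=X(r)Y+r[X,Y]$. We abbreviate
$\U:=\U(L,R)$, $S:=\Sym_R(L)$ and $S^k:=\Sym^k_R(L)$.

An $(L,R)$-module, or equivalently a left $\U$-module, is an $R$-module $M$ with a
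Lie algebra action $\cL$ of $L$ such that
\begin{equation}\label{module}
\cL_X(rm)=X(r)m+r\cL_Xm,\qquad \cL_{rX}m=r\cL_Xm .
\end{equation}
If $M$ and $N$ are such modules, the Leibniz rule makes $M\otimes_RN$ and
$\Hom_R(M,N)$ into modules as well. We put
$\Om^p(L;M):=\Hom_R(\bigwedge^p_RL,M)$, with the Chevalley--Eilenberg differential
\begin{equation}\label{ce}
\begin{split}
\dce\omega(X_0,\dots,X_p)={}&\sum_i(-1)^i\cL_{X_i}\omega(\dots,\widehat X_i,\dots)\\
&+\sum_{i<j}(-1)^{i+j}\omega([X_i,X_j],\dots,\widehat X_i,\dots,\widehat X_j,\dots).
\end{split}
\end{equation}
Let $F_k\U$ be the $R$-span of the products of at most $k$ elements of $L$, with
$F_{-1}\U=0$. We need two results of Rinehart, valid for projective $L$.

\begin{theorem}[{\cite[\S\S3--4]{Ri}}]\label{rinehart}\leavevmode
\begin{enumerate}
\item[(i)] The canonical map $S\to\operatorname{gr}\U$ is an isomorphism of algebras.
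\item[(ii)] There is a projective resolution
$Q_\bullet=\U\otimes_R\bigwedge_R^\bullet L$ of the left $\U$-module $R$ such that
$\Hom_\U(Q_\bullet,M)=(\Om^\bullet(L;M),\dce)$ for every module $M$.
\end{enumerate}
\end{theorem}

A \emph{connection} on an $R$-module $M$ is an $R$-linear map $v\mapsto\nabla_v$
from $T$ to $\End_\K(M)$ with $\nabla_v(rm)=v(r)m+r\nabla_vm$. Every projective
module has one. Since each $S^k$ is projective, (i) shows that
$\U\cong\bigoplus_kS^k$ as filtered left $R$-modules. So \emph{$\U$ is a projective
left $R$-module, and has a connection preserving the filtration.}

Graded objects live in degrees $\geq0$ and obey the Koszul sign rule. For a graded
$R$-module $M$, the space $\Om(L;M)$ has the total grading and is a module over the
graded commutative dg algebra
\[
A:=(\Om(L;R),\dce).
\]
If $(M,b)$ is a complex of $(L,R)$-modules, we give $\Om(L;M)$ the differential
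$\partial$ which equals $\dce+(-1)^pb$ on $p$-forms. If $M$ is a graded algebra,
the product of $\Om^p(L;M^q)$ and $\Om^{p'}(L;M^{q'})$ is $(-1)^{qp'}$ times the
shuffle product.

When $L$ is finitely generated we have $\Om(L;M)=A\otimes_RM$, and all mention of
topology below can be ignored. In general, we give each space of multilinear maps
the topology of pointwise convergence, the space of values being discrete. This
topology is Hausdorff. An operation is continuous as soon as each value of the
output is determined by finitely many values of the input, as is the case for
\eqref{ce} and for shuffle products.

\begin{lemma}\label{dense}
Let $M$ and $N$ be graded $R$-modules.
\begin{enumerate}
\item[(i)] The $A$-submodule generated by $M=\Om^0(L;M)$ is dense in $\Om(L;M)$.
\item[(ii)] An $R$-linear map $f:M\to\Om(L;N)$ of degree zero has a unique
continuous $A$-linear extension to $\Om(L;M)$. On $p$-forms, the extension is
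composition with the component $f_0:M\to N$, plus terms of form degree $>p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Z\subset L$ be finite. As $L$ is a summand of a free module, there are
finitely many $e_i\in L$ and $\xi^i\in\Om^1(L;R)$ with $X=\sum_i\xi^i(X)e_i$ for all
$X\in Z$. On arguments from $Z$, a $p$-form $\omega$ agrees with
$\sum_{i_1<\dots<i_p}\xi^{i_1}\cdots\xi^{i_p}\,\omega(e_{i_1},\dots,e_{i_p})$.

(ii) Let $f_i$ be the component of $f$ in $\Om^i(L;N)$. Send a $p$-form $\omega$ to
the sum over $i$ of the forms
\[
(X_1,\dots,X_{p+i})\mapsto\sum_\tau\sgn(\tau)\,
f_i\big(\omega(X_{\tau(1)},\dots,X_{\tau(p)})\big)(X_{\tau(p+1)},\dots,X_{\tau(p+i)}),
\]
where $\tau$ runs over the $(p,i)$-shuffles. Uniqueness follows from (i).
\end{proof}

\subsection{The adjoint representation}
The Poisson bracket of $S$ is determined by $\{r,r'\}=0$, $\{X,r\}=X(r)$ and
$\{X,Y\}=[X,Y]$. Its cohomology \cite{Hu} is computed by the algebra
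$\X=\X^\bullet(S)=\Hom_S(\Omega^\bullet_S,S)$ of alternating multiderivations. The
differential $\delta_P$ is given by \eqref{ce} for the Lie algebra $S$ acting on
itself, and is a derivation of the shuffle product.

We say that $\gamma\in\X^n$ has \emph{weight} $w$ if it changes polynomial degree by
$w-n$. Weights add under products and are preserved by $\delta_P$. A
multiderivation of weight zero vanishes when one argument lies in $R$, and
restriction to $L$ identifies the weight zero part with the dg algebra $A$. The
weight one part $\X_1$ is therefore a dg $A$-module; it is the deformation complex
of \cite{CM}. For $\gamma\in\X_1$ we have
\begin{equation}\label{wt1}
\gamma(X_1,\dots,X_n)\in L,\qquad \gamma(-,X_1,\dots,X_{n-1})|_R\in T .
\end{equation}

Let $\ad(L):=L\oplus T$, with $L$ in degree $0$ and $T$ in degree $1$, so that
$\Sym(\ad(L))=\bigwedge_RT\otimes_RS$. Choose a connection $\nabla$ on $L$. For
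$X,Y\in L$ and $v\in T$, the basic connection and the basic curvature of \cite{AC}
are
\begin{gather*}
\nabla^b_XY:=\nabla_{\rho(Y)}X+[X,Y],\qquad
\nabla^b_Xv:=\rho(\nabla_vX)+[\rho(X),v],\\
K(X,Y)v:=\nabla_v[X,Y]-[\nabla_vX,Y]-[X,\nabla_vY]
+\nabla_{\nabla^b_Xv}Y-\nabla_{\nabla^b_Yv}X .
\end{gather*}
Both $\nabla^b_X$ and $K(X,Y)$ are $R$-linear in $X$. By definition,
$H^\bullet(L,\Sym(\ad(L)))$ is the cohomology of $\Om(L;\Sym(\ad(L)))$ with respect
to $\D=\rho+\nabla^b+K$. This is the continuous derivation which restricts to $\dce$
on $A$ and satisfies
\[
\D Y=\rho(Y)+\nabla^b_{(-)}Y,\qquad \D v=\nabla^b_{(-)}v+K(-,-)v .
\]
We also write $\nabla_v$ for the derivation of $S$ which is $v$ on $R$ and
$\nabla_v$ on $L$.

\begin{proposition}\label{adjoint}
There is an isomorphism of topological dg algebras
\[
\Psi:\big(\Om(L;\Sym(\ad(L))),\D\big)\longrightarrow(\X,\delta_P)
\]
which is the identity on $A$ and on $S$, sends $v\in T$ to $-\nabla_v$, and maps
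$\Om(L;\ad(L))$ onto $\X_1$.
\end{proposition}

\begin{proof}
Regard $\nabla$ as a map $L\to L\otimes_R\Omega^1_R\subset S\otimes_R\Omega^1_R$. The
assignment $dr\mapsto dr$, $dX\mapsto1\otimes X+\nabla X$ is an isomorphism
$\Omega^1_S\cong S\otimes_R(L\oplus\Omega^1_R)$ respecting polynomial degree. Since
$\Omega^1_R$ is finitely generated and projective, it induces an isomorphism of
topological graded algebras
\[
\X^n\cong\bigoplus_{p+q=n}\Hom_R\big(\textstyle\bigwedge^p_RL\otimes_R\Omega^q_R,S\big)
=\displaystyle\bigoplus_{p+q=n}\Om^p\big(L;\textstyle\bigwedge^q_RT\otimes_RS\big).
\]
Under it, $\nabla_v$ corresponds to $v$, and weight $w$ corresponds to forms with
values in $\bigoplus_q\bigwedge^q_RT\otimes_RS^{w-q}$. Let $\Psi$ be the inverse,
multiplied by $(-1)^q$ on the $(p,q)$ summand.

Both differentials are continuous derivations, and they agree on $A$. By
Lemma~\ref{dense}(i) it is enough to compare them on $Y\in L$ and $v\in T$.
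Formula \eqref{ce} gives $\delta_P\nabla_v(r,r')=0$ and
\begin{equation}\label{dP}
\begin{gathered}
\delta_PY(r)=-Y(r),\qquad \delta_PY(X)=[X,Y]=\nabla^b_XY-\nabla_{\rho(Y)}X,\\
\delta_P\nabla_v(X,r)=(\nabla^b_Xv)(r),\qquad
\delta_P\nabla_v(X,Y)=\nabla_{\nabla^b_Xv}Y-\nabla_{\nabla^b_Yv}X-K(X,Y)v .
\end{gathered}
\end{equation}
On the other hand, $\Psi$ sends an $L$-valued form to the multiderivation which has
the same values on $L$ and vanishes when an argument lies in $R$. For
$\eta\in\Om^1(L;T)$ we have $\Psi\eta(r,r')=0$ and
\[
\Psi\eta(X,r)=-\eta(X)(r),\qquad
\Psi\eta(X,Y)=-\nabla_{\eta(X)}Y+\nabla_{\eta(Y)}X .
\]
So \eqref{dP} says precisely that $\delta_P\Psi Y=\Psi\D Y$ and
$\delta_P\Psi v=\Psi\D v$.
\end{proof}

This is the second isomorphism of Theorem~\ref{main}. From now on we identify the
two complexes by $\Psi$. In particular, \emph{the elements $Y\in L$ and $\nabla_v$
generate a dense $A$-submodule of $\X_1$.}

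\subsection{Hochschild cohomology}
For a $\U$-bimodule $M$, let $C^q(\U,M):=\Hom_\K(\U^{\otimes q},M)$ with the usual
differential $b$, so that $bm(u)=um-mu$ in degree zero. If $M$ is an algebra and the
bimodule structure comes from a homomorphism $\U\to M$, the cup product makes
$C^\bullet(\U,M)$ a dg algebra.

We use the same notation for $R$, and write $H^\bullet(R,M)$ for the cohomology. As
$R\otimes R$ is noetherian, $R$ has a resolution by finitely generated free
bimodules. Hence $H^\bullet(R,-)$ commutes with filtered colimits.

\begin{theorem}[\cite{HKR}]\label{hkr}
Let $N$ be a projective $R$-module, viewed as a symmetric bimodule. The map
$\bigwedge^\bullet_RT\otimes_RN\to C^\bullet(R,N)$ given by
\[
v_1\wedge\dots\wedge v_q\otimes m\longmapsto
\Big((r_1,\dots,r_q)\mapsto\frac1{q!}\det\big(v_i(r_j)\big)\,m\Big)
\]
is a quasi-isomorphism, where the source has zero differential.
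\end{theorem}

The usual statement is the case $N=R$. The general case follows by taking direct
sums and summands.

\section{A strict module of Hochschild cochains}\label{sec-H}

\subsection{The construction}
Let $\E:=\End_\K(\U)$ with the reversed multiplication $f\cdot g:=g\circ f$, and let
$\B\subset\E$ be the subalgebra of left $R$-linear maps. Brackets of operators always
mean $[f,g]=f\circ g-g\circ f$. For $u\in\U$ put
\[
\lambda_u(x):=ux,\qquad \mu_u(x):=xu .
\]
Then $\mu:\U\to\B$ is a homomorphism of algebras. We use \emph{right} multiplications
in this way to regard $\B$ and $\E$ as $\U$-bimodules. We use \emph{left}
multiplications to let $R$ and $L$ act:
\[
rf:=\lambda_r\circ f,\qquad \cL_Xf:=[\lambda_X,f].
\]
These actions commute with the bimodule structure, because left and right
multiplications commute. On $\E$, they satisfy the first identity in
\eqref{module}. On $\B$ they satisfy both, since $\B$ is the module
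$\Hom_R(\U,\U)$. Moreover, $L$ acts by derivations, and $\lambda_r$ is central in $\B$
by the definition of $\B$.

Call \emph{dg $(L,R)$-algebra} a complex of $(L,R)$-modules $\mathcal B$ which is a
unital dg algebra, with $R$-bilinear product, on which $L$ acts by derivations. For
such $\mathcal B$, the complex $\Om(L;\mathcal B)$ is a dg algebra, and
$A\to\Om(L;\mathcal B)$ is a morphism of dg algebras with graded central image. By
the above,
\[
\cH:=C^\bullet(\U,\B)
\]
is a dg $(L,R)$-algebra, with $R$ and $L$ acting on the values of cochains.

\subsection{Two quasi-isomorphisms}

\begin{proposition}\label{twoqi}
The following maps are quasi-isomorphisms:
\begin{enumerate}
\item[(i)] $\mu_*:C^\bullet(\U,\U)\to\Om(L;\cH)$, given by
$f\mapsto\mu\circ f\in\Om^0(L;\cH)$;
\item[(ii)] $\pi:\cH\to C^\bullet(R,\U)$, given by
$\pi f(r_1,\dots,r_q):=f(r_1,\dots,r_q)(1)$.
\end{enumerate}
\end{proposition}

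\begin{proof}
(i) For left $\U$-modules $N$ we have the adjunction
\[
\Hom_\U(Q_p\otimes_R\U,N)=\Hom_\U(Q_p,\Hom_R(\U,N)),
\]
where $\otimes_R$ is the tensor product of two $(L,R)$-modules. As $\U$ is
$R$-projective, the right side is exact in $N$, and $Q_\bullet\otimes_R\U\to\U$ is a
resolution. It is therefore a projective resolution of the free module $\U$. Taking
$N=\U$, we see that $\Om^\bullet(L;\B)$ computes
$\operatorname{Ext}^\bullet_\U(\U,\U)$, which is $\mu(\U)$ in degree zero and vanishes
in higher degrees. Thus
\[
0\to\U\xrightarrow{\ \mu\ }\Om^0(L;\B)\to\Om^1(L;\B)\to\cdots
\]
is exact. Applying $\Hom_\K(\U^{\otimes q},-)$ gives the $q$-th row of the first
quadrant double complex $\Om^\bullet(L;\cH^\bullet)$, augmented by $C^q(\U,\U)$. All
augmented rows are exact, which proves (i).

(ii) The bar complexes $\U\otimes\U^{\otimes\bullet}\otimes\U$ and
$R\otimes R^{\otimes\bullet}\otimes\U$ are resolutions of $\U$ as an
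$(R,\U)$-bimodule. Both are projective, the first because $\U$ is $R$-projective. The
inclusion of the second in the first lifts the identity, so it is a homotopy
equivalence. Now apply $\Hom_{R\otimes\U^{\rm op}}(-,\U)$. The first complex becomes
$\cH$, where $f$ corresponds to
$x\otimes u_1\otimes\dots\otimes u_q\otimes y\mapsto f(u_1,\dots,u_q)(x)\,y$. The
second becomes $C^\bullet(R,\U)$, and the inclusion becomes $\pi$.
\end{proof}

\section{Symmetrization}\label{sec-sym}

\subsection{The map in weight one}
Let $\mathcal C$ be the space of alternating \emph{$\K$-multilinear} forms on $L$ with
values in $C^\bullet(\U,\E)$, with differential $\partial=\dce+(-1)^pb$. The first
identity in \eqref{module} suffices to make $\mathcal C$ a dg $A$-module. It contains
$\Om(L;\cH)$ as a closed dg submodule.

Choose a connection $\sigma$ on the left $R$-module $\U$. Using \eqref{wt1}, define
maps $\iota,h:\X_1\to\mathcal C$ of degrees $0$ and $-1$ by
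\[
\iota\gamma(X_1,\dots,X_n):=\lambda_{\gamma(X_1,\dots,X_n)},\qquad
h\gamma(X_1,\dots,X_{n-1}):=\sigma_{\gamma(-,X_1,\dots,X_{n-1})|_R},
\]
with $h\gamma=0$ for $n=0$. These forms take their values in $\E=C^0(\U,\E)$. Both maps
are continuous; for $h$, note that an element of $T$ is determined by its values on a
fixed finite subset of $R$. The map $\iota$ is $A$-linear. It is a chain map because
$[\lambda_X,\lambda_Y]=\lambda_{[X,Y]}$ and $b\lambda_Y=0$. Since $\alpha\in A$ vanishes
when an argument lies in $R$, we have
$h(\alpha\gamma)=(-1)^{|\alpha|}\alpha\,h\gamma$. It follows that
\begin{equation}\label{phi}
\phi:=\iota+\partial h+h\delta_P
\end{equation}
is a continuous morphism of dg $A$-modules $\X_1\to\mathcal C$. The point of changing
$\iota$ by this homotopy is the following.

\begin{lemma}\label{lands}
The map $\phi$ takes values in $\Om(L;\cH)$.
\end{lemma}

\begin{proof}
By density it suffices to consider $Y\in L$ and $\nabla_v$. From \eqref{dP} we get
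\begin{equation}\label{gens}
\phi(Y)=\lambda_Y-\sigma_{\rho(Y)},\qquad \phi(\nabla_v)=b\sigma_v+\theta_v,
\end{equation}
where $b\sigma_v$ is the Hochschild cochain $u\mapsto[\sigma_v,\mu_u]$, and $\theta_v$
is the $1$-form
\[
\theta_v(X)=\lambda_{\nabla_vX}+[\lambda_X,\sigma_v]-\sigma_{\nabla^b_Xv}.
\]
Say that $f\in\E$ has \emph{symbol} $w\in T$ if $[f,\lambda_r]=\lambda_{w(r)}$ for all
$r\in R$. The operators $\lambda_X$, $\sigma_v$ and $\mu_u$ have symbols $\rho(X)$, $v$
and $0$, and the symbol of a commutator is the bracket of the symbols. Hence
$\phi(Y)$, $[\sigma_v,\mu_u]$ and $\theta_v(X)$ have symbol zero, the last by the
definition of $\nabla^b_Xv$. This means that they lie in $\B$. Finally,
\[
\theta_v(rX)-r\theta_v(X)=\lambda_{v(r)X}+[\lambda_r,\sigma_v]\circ\lambda_X=0,
\]
so $\theta_v$ is $R$-linear.
\end{proof}

\subsection{Extension to the Poisson complex}

\begin{lemma}\label{sym}
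Let $\mathcal B$ be a dg $(L,R)$-algebra and $\phi:\X_1\to\Om(L;\mathcal B)$ a
continuous morphism of dg $A$-modules. There is a unique continuous $A$-linear map
$\Phi:\X\to\Om(L;\mathcal B)$ such that
\begin{equation}\label{Phi}
\Phi(\gamma_1\cdots\gamma_n)=\frac1{n!}\sum_{\tau\in\mathfrak S_n}
\pm\,\phi(\gamma_{\tau(1)})\cdots\phi(\gamma_{\tau(n)})
\end{equation}
for all $n\geq0$ and all homogeneous $\gamma_i\in\X_1$, where $\pm$ is the Koszul sign.
This map is a morphism of complexes.
\end{lemma}

\begin{proof}
The right side of \eqref{Phi} is graded symmetric. It is $A$-multilinear because $A$
is graded central. Restricted to $\gamma_i\in\ad(L)$, it therefore defines an
$R$-linear map $\Sym(\ad(L))\to\Om(L;\mathcal B)$. By Lemma~\ref{dense}(ii), this has a
unique continuous $A$-linear extension $\Phi$. Then \eqref{Phi} holds for $\gamma_i$ in
the $A$-span of $\ad(L)$, and so for all $\gamma_i\in\X_1$ by continuity.

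The differentials $\delta_P$ and $\partial$ are derivations, $\delta_P$ preserves
$\X_1$, and $\partial\phi=\phi\delta_P$. Hence \eqref{Phi} shows that
$\partial\Phi-\Phi\delta_P$ vanishes on all products $\gamma_1\cdots\gamma_n$, and in
particular on $\Sym(\ad(L))$. Being continuous and graded $A$-linear, it vanishes
everywhere.
\end{proof}

Applying the lemma to \eqref{phi} gives the map $\Phi:\X\to\Om(L;\cH)$ in
\eqref{zigzag}. Neither \eqref{phi} nor \eqref{Phi} involves $\nabla$, so $\Phi$ depends
only on $\sigma$.

\section{Hochschild cohomology}\label{sec-hc}

\subsection{The leading term}

\begin{proposition}\label{qi}
If $\sigma$ preserves the filtration of $\U$, then $\Phi$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Filter $\X=\Om(L;\Sym(\ad(L)))$ and $\Om(L;\cH)$ by form degree. These filtrations are
finite in each total degree. By Lemma~\ref{dense}(ii), $\Phi$ preserves them and
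induces $\Hom_R(\bigwedge^p_RL,\Phi_0)$ on the $p$-th quotients, where
\[
\Phi_0:(\Sym(\ad(L)),\rho)\longrightarrow(\cH,b)
\]
is the component of form degree zero. Since $\bigwedge^p_RL$ is projective, it is
enough to show that $\Phi_0$ is a quasi-isomorphism. By Proposition~\ref{twoqi}(ii), we
may show this for $\pi\Phi_0$ instead.

By \eqref{gens} and \eqref{Phi}, the cochain
$\Phi_0(v_1\wedge\dots\wedge v_q\otimes Y_1\cdots Y_k)$ is the graded symmetrized cup
product of the elements
\[
\widehat v_i:=-b\sigma_{v_i}\in\cH^1,\qquad
\widehat Y_j:=\lambda_{Y_j}-\sigma_{\rho(Y_j)}\in\cH^0 .
\]
The operator $\widehat Y$ raises the filtration of $\U$ by at most one, and induces
multiplication by $Y$ on $\operatorname{gr}\U=S$. For $r\in R$, the operator
$\mu_r-\lambda_r$ lowers the filtration. Therefore
\[
\widehat v(r)=-[\sigma_v,\mu_r]=-\lambda_{v(r)}-[\sigma_v,\mu_r-\lambda_r]
\]
preserves the filtration and induces multiplication by $-v(r)$ on $S$. These
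multiplications commute. Evaluating at $1\in\U$, we find
\begin{equation}\label{lead}
\pi\Phi_0(v_1\wedge\dots\wedge v_q\otimes Y_1\cdots Y_k)(r_1,\dots,r_q)
\equiv\frac{(-1)^q}{q!}\det\big(v_i(r_j)\big)\,Y_1\cdots Y_k
\end{equation}
modulo $F_{k-1}\U$.

So $\pi\Phi_0$ maps the subcomplex $G_k:=\bigoplus_{j\leq k}\bigwedge_RT\otimes_RS^j$
into $C^\bullet(R,F_k\U)$. The differential $\rho$ vanishes on $G_k/G_{k-1}$. By
\eqref{lead}, the induced map $G_k/G_{k-1}\to C^\bullet(R,S^k)$ is, up to the sign
$(-1)^q$, the quasi-isomorphism of Theorem~\ref{hkr}. Induction on $k$ and the five
lemma show that $G_k\to C^\bullet(R,F_k\U)$ is a quasi-isomorphism for every $k$. Since
$H^\bullet(R,\U)=\varinjlim H^\bullet(R,F_k\U)$, so is $\pi\Phi_0$.
\end{proof}

\subsection{Independence of the connection}

\begin{proposition}\label{indep}
The map induced by $\Phi$ on cohomology does not depend on $\sigma$.
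\end{proposition}

\begin{proof}
Let $h'$, $\phi'$ and $\Phi'$ come from a second connection $\sigma'$. The map
$\kappa:=h'-h$ kills $L$ and sends $\nabla_v$ to $\sigma'_v-\sigma_v\in\B$. By density it
takes values in $\Om(L;\cH)$. Let $\K[t,dt]$ be the de Rham algebra of the line, and
consider the dg $(L,R)$-algebra $\mathcal B:=\K[t,dt]\otimes\cH$. Then
\[
\phi+\partial\circ(t\kappa)+(t\kappa)\circ\delta_P
=\phi+t(\phi'-\phi)+dt\,\kappa
\]
is a continuous morphism of dg $A$-modules $\X_1\to\Om(L;\mathcal B)$.
Lemma~\ref{sym} extends it to a chain map $\X\to\Om(L;\mathcal B)$. By uniqueness, this
specializes to $\Phi$ at $t=0$ and to $\Phi'$ at $t=1$. The two specialization maps
$\mathcal B\to\cH$ are homotopic through $\int_0^1$, which commutes with the actions of
$R$ and $L$. Hence $\Phi$ and $\Phi'$ agree on cohomology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a connection $\sigma$ preserving the filtration. By
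Propositions~\ref{twoqi}(i) and~\ref{qi}, both maps in \eqref{zigzag} are
quasi-isomorphisms, so
\[
H(\mu_*)^{-1}\circ H(\Phi):H^\bullet_{\rm Pois}(S)\longrightarrow HH^\bullet(\U,\U)
\]
is an isomorphism. The complex $\Om(L;\cH)$ and the map $\mu_*$ are canonical, and so is
$H(\Phi)$ by Proposition~\ref{indep}. The second isomorphism of the theorem is
Proposition~\ref{adjoint}.
\end{proof}

\section{Examples}\label{sec-ex}

\subsection{Lie algebras}
For $R=\K$ and $L=\mathfrak g$ we have $T=0$, so that $h=0$ and $\phi(Y)=\lambda_Y$. The
map $\Phi$ is then induced by the symmetrization $\Sym(\mathfrak g)\to\U(\mathfrak g)$,
followed by $\lambda$. We recover the classical isomorphism
$HH^\bullet(\U(\mathfrak g),\U(\mathfrak g))\cong
H^\bullet(\mathfrak g,\Sym(\mathfrak g))$, and Lemma~\ref{sym} expresses the
$\mathfrak g$-equivariance of symmetrization.

\subsection{Differential operators}
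Let $R$ be the coordinate ring of a smooth affine variety $\mathsf X$ and let $L=T$.
Then $\U=\mathcal D(\mathsf X)$ and $A$ is the de Rham complex. The Koszul complex
$(\Sym(\ad(L)),\rho)$ resolves $R$, so filtering by form degree shows that $A\subset\X$
is a quasi-isomorphism. Theorem~\ref{main} thus gives the well-known isomorphism
$HH^\bullet(\mathcal D(\mathsf X),\mathcal D(\mathsf X))\cong
H^\bullet_{\rm dR}(\mathsf X)$.

\end{document}
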